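\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\arraystretch}{1.25}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{On block-transitive $2$-$(v,k,\lambda)$ designs with $k\mid v$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B05; 05B25; 20B15; 20B25}

\begin{abstract}
We determine the non-affine permutation groups which act block-transitively on some $2$-$(v,k,\lambda)$ design with $k\mid v$. Nothing is assumed about $\lambda$. Those which are not $2$-transitive are symplectic groups and groups of type $G_2$ of degree $2^{j-1}(2^j-1)$, together with groups having one of ten further socles. The proof rests on a classification of the non-affine transitive groups of degree $v$ whose nontrivial subdegrees have a common divisor greater than $\sqrt v$. This classification also applies to every flag-transitive $2$-design with $k^2\leq v$.
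\end{abstract}
\maketitle

\section{Introduction and Main Result}

A $2$-$(v,k,\lambda)$ \emph{design} $\DD$ consists of a set $\PP$ of $v$ points and a set of $k$-subsets of $\PP$, the blocks, such that any two points lie in exactly $\lambda$ blocks. We always assume that $2<k<v$, and we write $r$ for the number of blocks through a point. A group $G\leq\mathrm{Aut}(\DD)$ is \emph{block-transitive} if it is transitive on the blocks, and \emph{flag-transitive} if it is transitive on the incident point-block pairs.

The condition $k\mid v$ holds in every resolvable design. When $\lambda=1$, Camina and Gagen \cite{CG} proved that it forces a block-transitive group to be flag-transitive, so that the classification \cite{BDDKLS} applies. For $\lambda>1$ most of the work concerns the special case $v=k^2$. Montinaro and Francot \cite{MF} proved that a flag-transitive group of a $2$-$(k^2,k,\lambda)$ design with $\lambda\mid k$ is affine or almost simple classical, and Montinaro \cite{Mo1,Mo2} classified these designs for $G\nleq A\Gamma L_1(v)$. Guan and Zhou \cite{GZ} showed that a block-transitive group of a $2$-$(k^2,k,\lambda)$ design is affine or almost simple, and studied the alternating and sporadic socles. Exceptional and linear socles are treated in \cite{ChG} and \cite{XG}. The general condition $k\mid v$ has recently been considered for $5$-designs with $\lambda=2$ in \cite{HHS}.

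Here we weaken all three hypotheses of \cite{MF}. We replace $v=k^2$ by $k\mid v$, we replace flag-transitivity by block-transitivity, and we allow any $\lambda$. The classical groups are settled along with the others. Group actions are listed up to permutational isomorphism.

\begin{theorem}\label{main}
Let $\DD$ be a $2$-$(v,k,\lambda)$ design with $k\mid v$, and let $G$ be a block-transitive automorphism group of $\DD$ with socle $X$. Then $G$ is point-primitive and one of the following holds:
\begin{enumerate}
\item $G$ is of affine type.
\item $G$ is $2$-transitive on the points.
\item $X$, the point stabilizer $X_x$, $v$ and $k$ are as in Table \ref{T1}.
\end{enumerate}
Conversely, every group in Table \ref{T1} is block-transitive on a $2$-design whose block size is the first value of $k$ in its line.
\end{theorem}

\begin{table}[ht]\small
\caption{The groups of Theorem \ref{main}. In line 1, $q\geq4$ is even and $Q=q^a\geq 8$.}\label{T1}
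\begin{tabular}{cllll}\hline
&$X$&$X_x$&$v$&$k$\\\hline
1&$Sp_{2a}(q)$; $G_2(q)$ with $a=3$&$O^-_{2a}(q)$; $SU_3(q){:}2$&$Q(Q-1)/2$&$Q/2,\ Q-1$\\
2&$PSL_2(32)$, with $G=P\Gamma L_2(32)$&$D_{66}$&$496$&$4,\ 124$\\
3&$PSL_2(8)$; $PSU_3(3)$; $A_9$&$D_{14}$; $PSL_2(7)$; $S_7$&$36$&$6$\\
4&$PSL_3(3)$&$13{:}3$&$144$&$12$\\
5&$A_{10}$&$(S_5\wr S_2)\cap X$&$126$&$6,\ 21$\\
6&$A_{22}$&$(S_3\times S_{19})\cap X$&$1540$&$28,\ 55$\\
7&$A_{50}$&$(S_3\times S_{47})\cap X$&$19600$&$140$\\
8&$HS$&$M_{22}$&$100$&$10$\\
9&$M_{22}$&$A_7$&$176$&$11,\ 16$\\
10&$M_{24}$&$M_{12}{:}2$&$1288$&$14,\ 92$\\\hline
\end{tabular}
\end{table}

Every orbit of a $2$-transitive group on $k$-subsets is a $2$-design. Hence a non-affine group is block-transitive on some $2$-design with $k\mid v$ if, and only if, it is $2$-transitive of composite degree or it appears in Table \ref{T1}. For $v=k^2$, case (3) leaves only $k=6,10,12,140$. We do not subdivide case (1), and we do not decide for which groups the second value of $k$ in a line is attained.

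For a transitive group $G$ of degree $v>1$, let $d(G)$ be the greatest common divisor of its nontrivial subdegrees. Theorem \ref{main} is deduced from the following result. Throughout, $[a]=(q^a-1)/(q-1)$.

\begin{theorem}\label{gcd}
Let $G$ be a transitive group of degree $v>1$ with $d(G)^2>v$. Then $G$ is primitive and one of the following holds:
\begin{enumerate}
\item $G$ is of affine type.
\item $G$ is $2$-transitive.
\item $v=n^2$ with $n\geq5$ odd, and $G$ is a rank $3$ subgroup of $S_n\wr S_2$ in product action.
\item $G$ is almost simple and its socle $X$ is as in Table \ref{T2}.
\end{enumerate}
Conversely, the groups in (3) and (4) satisfy $d(G)^2>v$.
\end{theorem}

\begin{table}[ht]\footnotesize
\caption{The groups of Theorem \ref{gcd}(4). In line 6, $q\geq4$ is even and $Q=q^a\geq8$. In all other lines $d(G)=d(X)$.}\label{T2}
\begin{tabular}{cllll}\hline
&$X$&points, or $X_x$&$v$&$d(X)$\\\hline
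1&$A_n$, $n\geq7$ odd&$2$-subsets&$\binom n2$&$(n-2)\gcd(2,\frac{n-3}2)$\\
2&$A_n$, $n=14,22,32,40,50$&$3$-subsets&$\binom n3$&$3(n-3)$\\
3&$A_{10}$; $A_{14}$&partitions into two halves&$126$; $1716$&$25$; $49$\\
4&$PSL_n(q)$, $n\geq5$ odd&$2$-spaces&$[n][n-1]/[2]$&$q[n-2]\gcd(q+1,\frac{n-3}2)$\\
5&$P\Omega^+_{10}(q)$&a class of singular $5$-spaces&$\prod_{i=1}^4(q^i+1)$&$q[5]$\\
6&$Sp_{2a}(q)$; $G_2(q)$, $a=3$&quadratic forms of type $\e$&$Q(Q+\e)/2$&$Q-\e$\\
7&$PSL_3(3)$; $PSU_3(3)$&$13{:}3$; $PSL_2(7)$&$144$; $36$&$13$; $7$\\
8&$M_{11}$; $M_{22}$&$M_9{:}2$; $A_7$&$55$; $176$&$18$; $35$\\
9&$M_{23}$&$M_{21}{:}2$; $2^4{:}A_7$&$253$&$42$; $28$\\
10&$M_{24}$; $HS$&$M_{12}{:}2$; $M_{22}$&$1288$; $100$&$99$; $11$\\\hline
\end{tabular}
\end{table}

\begin{corollary}\label{flag}
A flag-transitive automorphism group of a $2$-$(v,k,\lambda)$ design with $\gcd(v-1,k-1)^2<v-1$ satisfies the conclusion of Theorem \ref{gcd}. This applies whenever $k^2\leq v$, and whenever $\lambda\geq\gcd(r,\lambda)^2$.
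\end{corollary}

The proofs depend on the classification of the finite simple groups. The comparison of $v$ with a common divisor of subdegrees comes from the work on flag-transitive linear spaces. We follow \cite{BDD} and \cite{De} for sporadic and alternating groups, and \cite{Saxl} for parabolic actions and for the actions in Lemma \ref{forms}. The O'Nan--Scott reduction in Theorem \ref{ONS} is known for flag-transitive designs \cite{ZhZ,ZZ}. Our main tool in the remaining cases is Lemma \ref{tool}, which bounds $d(G)$ without computing any subdegree.

\section{Preliminary Reductions}

From now on $G$ is transitive on a set $\PP$ of size $v$, $x\in\PP$, $H=G_x$ and $d=d(G)$. Thus $d$ divides $\gcd(v-1,|H|)$. Put $m=(v-1)/d$, and note that $d^2>v$ if, and only if, $d>m$.

\begin{lemma}\label{des}
Let $B$ be a $k$-subset of $\PP$, where $2<k<v$, and let $\DD=(\PP,B^G)$.
\begin{enumerate}
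\item $\DD$ is a $2$-design if, and only if, each nontrivial orbital of $G$, of valency $n$ say, contains exactly $k(k-1)n/(v-1)$ ordered pairs of points of $B$. In this case the orbit of $B$ under any overgroup of $G$ is also a $2$-design.
\item If $\DD$ is a $2$-design and $k\mid v$, then there are positive integers $\alpha,\beta$ such that
\begin{equation}\label{ab}
k=\alpha m+1,\qquad v/k=\beta m+1,\qquad d=\alpha\beta m+\alpha+\beta .
\end{equation}
In particular $d^2>v$, and the number in (1) equals $k\alpha n/d$.
\item If $\DD$ is a $2$-design and $G$ is flag-transitive, then $m\mid k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If an orbital of valency $n$ contains $u$ pairs from $B$, then each of its pairs lies in $u|B^G|/(vn)$ blocks. This gives (1), which is the criterion of \cite[Proposition 1.3]{CP}. It follows that $m\mid k(k-1)$ in any such design. If $k\mid v$, then $k$ is coprime to $m$. So $k$, $v$ and hence $v/k$ are congruent to $1$ modulo $m$, and (2) follows. If $G$ is flag-transitive, then $k\mid u$ for each orbital, which gives (3).
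\end{proof}

\begin{lemma}\label{tool}
The following hold:
\begin{enumerate}
\item If $\Sigma$ is an $H$-set admitting an $H$-equivariant map to $\PP-\{x\}$, then $d$ divides $|\Sigma|$. In particular, $d$ divides the size of every subset of $G-H$ normalized by $H$. It also divides $[H:K]$ whenever $K\leq H$ and $N_G(K)\nleq H$.
\item If $\Delta$ is any transitive $G$-set and $\Delta_1,\Delta_2$ are disjoint nonempty $H$-invariant subsets of $\Delta$, then $d$ divides $\mathrm{lcm}(|\Delta_1|,|\Delta_2|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The length of each $H$-orbit on $\Sigma$ is a multiple of a nontrivial subdegree. For the two special cases, use the map $g\mapsto x^g$ and the fact that $K$ fixes $x^g$ for $g\in N_G(K)$.

Suppose that a prime power $\ell^a$ divides $d$ but divides neither $|\Delta_1|$ nor $|\Delta_2|$. For $i=1,2$ choose $\delta_i\in\Delta_i$ such that $\ell^a\nmid[H:H_{\delta_i}]$, and let $R_i$ be a Sylow $\ell$-subgroup of $H_{\delta_i}$. Then $\ell^a\nmid[H:R_i]$, so $x$ is the only point of $\PP$ fixed by $R_i$. Let $S_i$ be a Sylow $\ell$-subgroup of $G_{\delta_i}$ containing $R_i$. Since $\ell\nmid v$, the group $S_i$ fixes a point of $\PP$, and hence it fixes $x$ and no other point. By transitivity and Sylow's Theorem there is $g\in G$ with $\delta_1^g=\delta_2$ and $S_1^g=S_2$. Then $g\in H$, contrary to $\Delta_1\cap\Delta_2=\varnothing$.
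\end{proof}

\begin{theorem}\label{ONS}
If $d^2>v$, then $G$ is primitive, and it is affine, almost simple, or as in Theorem \ref{gcd}(3). In the last case $d=2(n-1)$.
\end{theorem}

\begin{proof}
The size $u$ of a block of imprimitivity is congruent to $1$ modulo $d$, and hence so is $v/u$. If $1<u<v$, then $v\geq(d+1)^2$. Thus $G$ is primitive. Assume that it is neither affine nor almost simple, and apply \cite{LPS}.

Suppose that $G$ is of simple diagonal type with socle $T^s$, so that $v=|T|^{s-1}$. The copies in the $s$ factors of a nontrivial $\mathrm{Aut}(T)$-class of $T$ form a normal subset of $G$ disjoint from $H$. Hence $d$ divides $s|\mathrm{Aut}(T)|$. As $d$ is coprime to $|T|$, we get $|T|^{s-1}<s^2|\mathrm{Out}(T)|^2$. This is impossible, since $4|\mathrm{Out}(T)|^2<|T|$ for every non-abelian simple group.

In the other cases $G\leq S_n\wr S_t$ in product action, with $n\geq5$ and $t\geq2$, and with $t\geq 6$ for the twisted wreath type. Exactly $t(n-1)$ points differ from $x$ in one coordinate, so $d\mid t(n-1)$. If $t\geq3$, then $n^t<d^2$ forces $t=3$ and $n\leq6$, and then $\gcd(3(n-1),n^3-1)=n-1$ is too small. Thus $t=2$ and $d=2(n-1)$, and $n$ is odd because $d\mid n^2-1$. The component of $G$ is therefore $2$-transitive. As it is non-affine of odd degree, its socle is $2$-transitive too, and $G$ has rank $3$. Conversely, the nontrivial subdegrees in (3) are $2(n-1)$ and $(n-1)^2$.
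\end{proof}

\section{Proof of Theorem \ref{gcd}}

In this section $G$ is primitive and almost simple with socle $X$, it is not $2$-transitive, and $d^2>v$. For a positive integer $D$, let $D^*$ be the largest divisor of $D$ coprime to $v$. Since $d\mid v-1$,
\begin{equation}\label{star}
v<(D^*)^2\quad\text{whenever } d\mid D.
\end{equation}
In particular $H$ is large, that is, $|G|<|H|^3$. We deal first with sporadic and alternating socles, and then with parabolic actions. For each other infinite family of actions we find a multiple $D$ of $d$ which violates \eqref{star}. This leaves finitely many actions, which are collected in Table \ref{T5} and examined at the end.

\begin{lemma}\label{spor}
If $X$ is sporadic, ${}^2F_4(2)'$ or $PSU_4(2)$, then one of lines 8--10 of Table \ref{T2} holds.
\end{lemma}

\begin{proof}
The large maximal subgroups are listed in \cite{At,W}. The inequality $\gcd(v-1,|H|)^2>v$ holds only for $J_1$ with $H=19{:}6$ or $11{:}10$, and in the following cases, where the nontrivial subdegrees are displayed (see \cite{At,BvM}).
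\[\small
\begin{array}{lll|lll}
X&v&\text{subdegrees}&X&v&\text{subdegrees}\\\hline
M_{11}&55&18,\,36&HS&100&22,\,77\\
M_{22}&176&70,\,105&M_{23}&1288&165,\,330,\,792\\
M_{23}&253&42,\,210&M_{24}&276&44,\,231\\
M_{23}&253&112,\,140&McL&2025&330,\,462,\,1232\\
M_{24}&1288&495,\,792&Fi_{24}'&306936&31671,\,275264
\end{array}
\]
The last four cases on the right have $d=33,11,22,391$, so that $d^2<v$. The other six are in Table \ref{T2}. In $J_1$ the subgroups of order $3$ and $5$ have normalizer $S_3\times D_{10}$. So Lemma \ref{tool}(1) gives $d\mid19$ for $v=1540$ and $d\mid11$ for $v=1596$, a contradiction.
\end{proof}

\begin{lemma}\label{alt}
If $X=A_n$, then one of lines 1--3 of Table \ref{T2} holds.
\end{lemma}

\begin{proof}
If $n=6$ and $G\nleq S_6$, then $v=36$ or $45$, and $\gcd(v-1,|H|)\leq5$. Hence $G\leq S_n$.

Assume that $\PP$ consists of the $t$-subsets, $2\leq t<n/2$. The subdegrees are $\binom ti\binom{n-t}i$. If $t=2$, then $d=(n-2)\gcd(4,n-3)/2$, which gives line 1. If $t=3$, then $d^2>v$ forces $d=3(n-3)$ and $n\leq50$. This value of $d$ occurs exactly when $n$ is even and $9\mid(n-4)(n-5)$, which gives line 2. Let $t\geq4$. By Lemma \ref{tool}(2), $d$ divides $D=\mathrm{lcm}(t,n-t)$. Hence $t=4$ and $n\leq17$, or $t=5$ and $n\leq14$, or $(t,n)=(6,13)$. Among these, $\gcd(v-1,D)^2>v$ only for $(t,n)=(4,15)$, where $d=22$ and $v=1365$.

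Assume that $\PP$ consists of the partitions into $s$ parts of size $t$. Interchanging two letters from different parts changes $x$, so $d$ divides $D=\binom s2t^2$. Now $v<D^2$ forces $t=2$ and $s\leq5$, or $s=2$ and $t\leq7$, or $s=t=3$. Among these, $\gcd(v-1,D)^2>v$ only for $s=2$ and $t=3,5,7$. The first action is $2$-transitive. The others have nontrivial subdegrees $25,100$ and $49,441,1225$, which gives line 3.

Finally, assume that $H$ is primitive on the $n$ letters. If $n\leq8$, then $v=120$ and $d\mid7$ by \cite{At}. Let $n\geq9$. By theorems of Jordan, $H$ contains no double transposition and no cycle of prime length at most $n-3$ (see \cite[Section 3.3]{DM}). So all primes up to $n-3$ divide $v$, and $d$ is a product of distinct primes from $\{n-2,n-1,n\}$. Bochert's bound $2v\geq\lfloor(n+1)/2\rfloor!$ now forces $n=13$ and $d=11\cdot13$. However, a primitive group of degree $13$ and order divisible by $11$ contains $A_{13}$.
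\end{proof}

From now on $X$ is of Lie type over $\mathbb F_q$, $q=p^f$, and is not isomorphic to a group already treated. We regard $PSL_3(2)$, $G_2(2)'$ and ${}^2G_2(3)'$ as $PSL_2(7)$, $PSU_3(3)$ and $PSL_2(8)$. Let $z$ be the index of $X$ in its group of inner-diagonal automorphisms. The signs $\e=+$ and $\e=-$ refer to linear and unitary groups, and we put
\[
\langle a\rangle=q^a-\e^a,\qquad [a]_\e=\langle a\rangle/\langle1\rangle .
\]

\begin{lemma}\label{par}
If $X_x$ is parabolic, then line 4 or line 5 of Table \ref{T2} holds.
\end{lemma}

\begin{proof}
The Lie rank is at least $2$, as $G$ is not $2$-transitive. The subgroup $X_x$ is obtained by deleting $j\leq3$ nodes from the diagram, and $G$ permutes these transitively. Let $q_1$ be the order of the root group at such a node. The corresponding simple reflection gives an $X$-suborbit whose length is $q_1$ times the index of a parabolic subgroup of the Levi factor. The union of these $j$ suborbits is $H$-invariant, so the $p$-part of $d$ divides $jq_1$.

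Suppose that $X_x$ is conjugate in $X$ to its opposite. The number of points opposite to $x$ is a power of $p$, and hence $d\leq jq_1$. If $j=1$, a rank $2$ residue shows that $v>q_1^2$. If $j=2$, then $q_1=q$ and $v\geq(q+1)(q^2+q+1)>4q^2$. If $j=3$, then $q_1=q$ and $v>q^{11}$. Each of these is a contradiction. Therefore $j=1$, the $p$-part of $d$ divides $q$, and one of the following three cases occurs.

Let $X=PSL_n(q)$ act on $t$-spaces, $2\leq t<n/2$. Here $v>q^{t(n-t)}$, and $q[t][n-t]$ is a subdegree. If $t\geq3$, then $v<(q[t][n-t])^2$ forces $t=3$ and $n\leq9$. In that case $d\mid q[n-3]$. For $n=7,8$ this follows from the subdegree $q^9[n-3][n-4][n-5]/([2][3])$, and for $n=9$ from Lemma \ref{tool}(2) applied to the $1$-spaces inside and outside $x$. Then $d^2<q^{2n-4}<v$. So $t=2$, and the nontrivial subdegrees are $q[2][n-2]$ and $q^4[n-2][n-3]/[2]$. For even $n$ we get $d=q[n-2]/[2]$ and $d^2<v$. For odd $n$, put $d_0=q[n-2]$ and $g=\gcd(q+1,(n-3)/2)$. Then
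\begin{equation}\label{lines}
d=gd_0,\qquad g(q+1)m=qd_0+2q+1.
\end{equation}
Hence $m<d$, and line 4 holds.

Let $X=P\Omega_{2a}^+(q)$, with $a\geq5$ odd, act on a class of singular $a$-spaces. The members meeting $x$ in a $1$-space number $q^{(a-1)(a-2)/2}[a]$, so $d\mid q[a]$. As $v>q^{a(a-1)/2}$, we get $a=5$. The nontrivial subdegrees are then $q(q^2+1)[5]$ and $q^6[5]$. So $m=q^5+q^2+1<d$, and line 5 holds.

Let $X=E_6(q)$ and, up to a graph automorphism, $X_x=P_1$ or $P_3$. For $P_1$ the nontrivial subdegrees are $q(q^3+1)[8]$ and $q^8(q^4+1)[5]$, so $d=q(q^4+1)$, whereas $v>q^{16}$. For $P_3$ the suborbit of the first paragraph has length $q[4][5]<q^{10}$, whereas $v>q^{25}$.
\end{proof}

In the rest of the section $X_x$ is not parabolic. By Tits' Lemma and the Borel--Tits Theorem, $p$ divides $v$. Hence $p\nmid d$.

\begin{lemma}\label{forms}
The following hold:
\begin{enumerate}
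\item $G$ is not a group of semisimilarities of an orthogonal space of dimension $n\geq3$, $n\neq4$, acting on an $\Omega_n(q)$-orbit of nonsingular points. Here $n$ is even if $q$ is even.
\item Let $q$ be even, and let $(X,X_x)$ be $(Sp_{2a}(q),O^\e_{2a}(q))$ with $a\geq1$, or $(G_2(q),SL_3^\e(q){:}2)$ with $a=3$. Then line 6 of Table \ref{T2} holds. Moreover $d=g(Q-\e)$, where either $g=1$, or $g$ is an odd prime dividing $Q/q+\e$, $f$ is a power of $g$ and $[G:X]=f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $n=2a+1$, then $v=q^a(q^a+\eta)/2$ for some sign $\eta$, and $q^{a-1}(q^a-\eta)/2$ points of $\PP$ are perpendicular to $x$. So $d\leq(q^a-\eta)/2$. If $n=2a$, then $v=q^{a-1}(q^a\pm1)/\gcd(2,q-1)$. Count the points of $\PP$ perpendicular to $x$ if $q$ is odd, and those spanning an anisotropic $2$-space with $x$ if $q$ is even. This gives $d\leq(q^{a-1}+1)/\gcd(2,q-1)$. In all cases $d^2\leq v$.

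(2) Here $q\geq4$, since $Sp_{2a}(2)$ is $2$-transitive, and $Q\geq8$, since $X\neq A_5$. The points are the quadratic forms of type $\e$ which polarize to a given symplectic form on $\mathbb F_q^{2a}$. If $x$ is the form $\kappa$, they are the forms $\kappa+(u,\cdot)^2$ for which $\kappa(u)$ has absolute trace $0$, and $H$ permutes them as it permutes the vectors $u$. For each $\gamma\neq0$, the vectors with $\kappa(u)=\gamma$ form an $X_x$-orbit of length $(Q-\e)Q/q$. The $(Q-\e)(Q/q+\e)$ nonzero singular vectors, if there are any, form one further orbit, except that $SL_3(q){:}2$ has two orbits on them, of lengths $2(Q-1)$ and $(q^2-1)(Q-1)$. As $d$ is odd, $d(X)=Q-\e$, and $(Q-\e)^2>v$.

The odd number $g=d/(Q-\e)$ divides $Q/q+\e$. It also divides the length of each orbit of $G/X\leq\mathrm{Aut}(\mathbb F_q)$ on the nonzero elements of trace $0$. Every subfield other than $\mathbb F_2$ contains such an element. So if $g>1$, then $[G:X]=f$ and $g$ divides every prime divisor of $f$.
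\end{proof}

For odd $q$, part (1) covers the normalizers of tori in $PSL_2(q)$, the subgroups of type $Sp_2(q)\wr S_2$ and $Sp_2(q^2)$ of $PSp_4(q)$, and $SL_3^\e(q){:}2<G_2(q)$. For even $q$ these fall under part (2), after a graph automorphism of $Sp_4(q)$ if necessary. Part (1) also covers the subgroups of type $Sp_4(q)$ of $PSL_4^\e(q)$. From now on we exclude all the actions in Lemma \ref{forms}.

\begin{lemma}\label{L2}
$X$ is not $PSL_2(q)$.
\end{lemma}

\begin{proof}
By \cite[Tables 8.1, 8.2]{BHR}, $X_x$ is a subfield subgroup, $A_4$, $S_4$ or $A_5$. In the first case let $q=q_0^s$ with $s$ prime. Lemma \ref{tool}(2), applied to the projective line, gives $d\mid\mathrm{lcm}(q_0+1,q_0^{s-1}-1)$. If $s$ is odd, then $d<q_0^{s-1}$ and $v>q_0^{3(s-1)}$. If $s=2$, then $v=q_0(q_0^2+1)/z$, and $d\mid v-1$ gives $d\mid3$ for $q$ even and $d\mid q_0-1$ for $q$ odd. Thus $d^2<v$.

In the other cases $v<|H|^2$ leaves $v=55,91,285$ for $A_4$, $v=102,253$ for $S_4$, and $v=57$, $203$, $248$, $574$, $980$, $1711$, $1891$, $2982$ for $A_5$. Each time $\gcd(v-1,|H|)^2<v$.
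\end{proof}

Let $C$ be the set of long root elements of $X$, and let $c=|C|$. The values of $c$ that we need are as follows.
\[\small
\begin{array}{ll|ll}
PSL_n^\e(q)&\langle n\rangle\langle n-1\rangle/\langle1\rangle&{}^3D_4(q)&(q^2-1)(q^8+q^4+1)\\
PSp_n(q)&q^n-1&F_4(q)&(q^4+1)(q^{12}-1)\\
\Omega_{2a+1}(q)&\frac{(q^{2a}-1)(q^{2a-2}-1)}{q^2-1}&E_6^\e(q)&\frac{(q^4+1)(q^9-\e)(q^{12}-1)}{q^3-\e}\\
P\Omega_{2a}^\eta(q)&\frac{(q^a-\eta)(q^{2a-2}-1)(q^{a-2}+\eta)}{q^2-1}&E_7(q)&\frac{(q^6+1)(q^{14}-1)(q^{18}-1)}{q^4-1}\\
G_2(q)&q^6-1&E_8(q)&\frac{(q^{10}+1)(q^{24}-1)(q^{30}-1)}{q^6-1}
\end{array}
\]
If $G$ interchanges long and short root elements, we use both kinds, which doubles the counts. For $p=2$ this has no effect, as $d$ is odd. For $G_2(3^f)$ we double $c$. Since $C$ generates $X$, the set $C-H$ is nonempty, and $d$ divides $|C-H|$ by Lemma \ref{tool}(1). Hence
\begin{equation}\label{crude}
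v<\min(c,|H|^*)^2.
\end{equation}

\begin{lemma}\label{sub}
If $X_x$ is the centralizer in $X$ of a field or graph-field automorphism of prime order $s$, then it is a Suzuki or Ree group.
\end{lemma}

\begin{proof}
Otherwise $X_x$ is defined over $\mathbb F_{q_0}$, where $q=q_0^s$. Let $c_0$ be the value of $c$ for $X_x$. Exactly $c_0/(q_0-1)$ root subgroups meet $C\cap H$, and each has $q-q_0$ elements outside $H$. By Lemma \ref{tool}(1),
\[
d\ \text{ divides }\ c_0(q_0^{s-1}-1)/(q_0-1).
\]
Let $N$ be the dimension of the ambient algebraic group. Then $|X_x|<q_0^N$, and $z|X|>\frac9{10}q^N$ because $q\geq4$. So $v>\frac9{10z}q_0^{(s-1)N}$. With the above values of $c_0$ this gives $v>d^2$, unless $X=PSL_3(q)$ and $s=2$. In that case $X_x$ has type $GL_3^\e(q_0)$, and
\[
c_0=(q_0^3-\e)(q_0+\e),\qquad v=q_0^3(q_0^2+1)(q_0^3+\e)/\gcd(3,q_0+\e).
\]
As $q_0+\e$ divides $v$, we have $d\mid q_0^3-\e$, and again $v>d^2$.
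\end{proof}

Now let $X$ be classical with natural module $V$ of dimension $n$. We may take $n\geq3$, $n\geq4$ and $n\geq7$ in the linear or unitary, symplectic and orthogonal cases respectively. By Aschbacher's Theorem, $H$ lies in one of the geometric classes $\mathcal C_1,\dots,\mathcal C_8$, whose orders are given in \cite[Chapter 4]{KL}, or in the class $\mathcal S$ of almost simple irreducible subgroups. The only exceptions arise when $G$ induces a graph automorphism of $Sp_4(q)$ or a triality of $P\Omega_8^+(q)$. For $n\leq12$ all the possibilities, including these, are listed in \cite[Chapter 8]{BHR}.

In $P\Omega_8^+(q)$, triality maps the irreducible subgroups $\Omega_7(q)$, $Sp_6(q)$ and $P\Omega_8^-(q^{1/2})$ in $\mathcal S$, and the maximal members of $\mathcal C_4\cup\mathcal C_6$, to members of $\mathcal C_1\cup\mathcal C_2\cup\mathcal C_5$, and $\mathcal C_7$ contains no maximal subgroup \cite{K}. We replace $G$ by a conjugate in $\mathrm{Aut}(X)$ accordingly.

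\begin{lemma}\label{geo}
If $X$ is classical and $X_x$ is a member of $\mathcal C_1$, $\mathcal C_2$, $\mathcal C_3$, $\mathcal C_5$ or $\mathcal C_8$, then $(X,v)$ is in Table \ref{T5}.
\end{lemma}

\begin{table}[ht]\footnotesize
\caption{Geometric subgroups. In lines 11--13, $n=2a$.}\label{T3}
\begin{tabular}{cllll}\hline
&$X$&type of $X_x$&$v$ is at least&$D$\\\hline
1&$PSL^\e_n$&$GL^\e_a\times GL^\e_b$, $a<b$&$q^{ab}[n]_\e$&$[a]_\e[b]_\e$\\
2&$PSp_n$&$Sp_a\times Sp_b$, $a<b$&$q^{ab}$&$[a][b]/[2]$\\
3&$P\Omega_n$&$O_a\times O_b$, $2\leq a\leq b$&$q^{ab}/4$&$(q^{\lfloor a/2\rfloor}\pm1)(q^{\lfloor b/2\rfloor}\pm1)$\\
4&$PSL^\e_n$&$GL^\e_a\wr S_t$, $a\geq2$&$q^{n(n-a)}/(2^tt!)$&$\binom t2[a]_\e^2$\\
5&$PSp_n$&$Sp_a\wr S_t$, $a\geq4$&$q^{n(n-a)/2}/t!$&$\binom t2([a]/[2])^2$\\
6&$P\Omega_n$&$O_a\wr S_t$, $a\geq3$&$q^{n(n-a)/2}/(2^tt!)$&$\binom t2\nu^2$, $\nu\leq q^{a-2}+1$\\
7&$PSL^\e_n$&$GL^\e_1\wr S_n$&$q^{n(n-1)/2}[2]_\e\cdots[n]_\e/n!$&$\binom n2(q(q+\e)/2-1)$\\
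8&$P\Omega_n$&$O_2^\eta\wr S_t$&$q^{n(n-1)/2}/((2q+2)^tt!)$&$\binom t2(q^2(q+\eta)^2/4-1)$\\
9&$P\Omega_n$&$O_1\wr S_n$, $q$ odd&$|X|/(2^{n-1}n!)$&$8\binom n4$\\
10&$PSp_n$&$Sp_2\wr S_t$, $t,q\geq3$&$q^{n(n-2)/2}/t!$&$\binom t2(q^2-1)^2$\\
11&$PSU_n$&$GL_a(q^2)$&$q^{2a^2}/2$&$[n]/[2]$\\
12&$PSp_n$&$GL^\e_a$, $q$ odd&$\frac12q^{a(a+1)/2}\prod_{i=1}^a(q^i+\e^i)$&$[a]_\e$\\
13&$P\Omega_n$&$GL^\e_a$&$\frac12q^{a(a-1)/2}\prod_{i=1}^{a-1}(q^i+\e^i)$&$[a]_\e[a-1]_\e/[2]_\e$\\
14&$PSL^\e_n$&$GL^\e_a(q^s)$&$\frac1sq^{n(n-a)/2}\prod_{i<n,\,s\nmid i}\langle i\rangle$&$s[n]_\e$\\
15&$PSL^\e_n$&$O_n$, $q$ odd&$q^{n(n+1)/2-1}/(2n)$&$(q^{2\lfloor n/2\rfloor}-1)/8$\\
16&$PSp_n$&$Sp_a(q^s)$, $n\geq6$&$q^{n(n-a)/2}/(2s)$&$[n]/[2]$\\
17&$P\Omega_n$&$O_a(q^s)$, $a\geq3$&$q^{n(n-a)/2}/(3s)$&$c$\\
18&$PSL^\e_n$&$Sp_n$, $n\geq6$&$\frac{q^{n(n-2)/4}\langle3\rangle\langle5\rangle\cdots\langle n-1\rangle}{\gcd(n/2,q-\e)}$&$\langle n\rangle\langle n-2\rangle/\langle1\rangle$\\\hline
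\end{tabular}
\end{table}

\begin{proof}
By Lemmas \ref{forms} and \ref{sub}, the type of $X_x$ is in Table \ref{T3}. Line 6 includes the case of two similar, non-isometric summands. The bounds for $v$ come from \cite[Chapter 4]{KL}, and they are equalities in lines 7, 12, 14 and 18. Assume for the moment that $G$ induces no triality. We show that $d$ divides the number $D$ in the last column. Powers of $p$ are discarded without comment.

\emph{Lines 1--3.} Here $x$ is a decomposition $V=V_1\oplus V_2$. We apply Lemma \ref{tool}(2). Let $\Delta$ be the set of all $1$-spaces if $X$ is symplectic, and a $G$-orbit of nonsingular $1$-spaces if $X$ is unitary or orthogonal. Let $\Delta_i$ consist of its members inside $V_i$. If $X$ is linear, let $\Delta$ be the set of decompositions $V=U\oplus W$ with $\dim U=1$, and define $\Delta_i$ by $U\leq V_i$ and $W\geq V_{3-i}$. These sets are invariant also when $H$ contains dualities. The $p'$-part of $|\Delta_1|$ divides $[a]_\e$, $[a]$ or $q^{\lfloor a/2\rfloor}\pm1$ in the three lines, and similarly for $\Delta_2$.

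\emph{Lines 4--6.} Here $x$ is a decomposition $V=V_1\oplus\dots\oplus V_t$. Let $\Sigma$ be the set of choices of a pair $\{i,j\}$ and of splittings $V_i=U_i\oplus W_i$ and $V_j=U_j\oplus W_j$, orthogonal if $V$ carries a form. We require $U_i$ and $U_j$ to have dimension $1$ in line 4, to have dimension $2$ in line 5, and to be anisotropic of dimension $2$ in line 6. Replacing $V_i,V_j$ by $U_j\oplus W_i$, $U_i\oplus W_j$ gives a point of $\PP-\{x\}$. So $d$ divides $|\Sigma|$ by Lemma \ref{tool}(1). In line 6, $\nu$ is the $p'$-part of the number of anisotropic $2$-spaces of $V_i$. This number is $q^{a-2}/(2q+2)$ times $q^{a-1}-1$ or $(q^{a/2}-\eta)(q^{a/2-1}-\eta)$, according as $a$ is odd or $V_i$ has type $O_a^\eta$.

\emph{Lines 7 and 8.} Count the ways of replacing two summands by a different decomposition of their sum, of the same type. This gives $D$, which is nonzero unless $q=2$ and the sign is $-$. In that case we use three summands. Their sum has $4$ decompositions in line 7 and $40$ in line 8, so we take $D=3\binom n3$ and $D=39\binom t3$ instead.

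\emph{Line 9.} Here $x$ is given by an orthogonal basis $e_1,\dots,e_n$ of vectors of equal norm. Apply Lemma \ref{tool}(2) to the $n$ points spanned by the $e_i$ and the $8\binom n4$ points spanned by the vectors $e_h\pm e_i\pm e_j\pm e_l$. Note that $n$ divides $8\binom n4$.

\emph{Line 10.} Exactly $D$ transvections have their centre in the sum of two summands but in neither of them, and none of these lies in $H$.

\emph{Lines 11--13.} Here $x$ is an action on $V$ of a quadratic algebra $E$, split or not, which makes $V$ a Hermitian $E$-module of rank $a$. The action is determined up to the conjugation of $E$. Let $\Sigma$ be the set of nondegenerate summands of rank $1$, or of rank $2$ in line 13. Conjugating the action on such a summand, and not on its orthogonal complement, gives a structure different from $x$. It belongs to $\PP$: in lines 11 and 12 all these structures are conjugate under $X$, and in line 13 it is the image of $x$ under a product of two conjugate reflections. The $p'$-part of $|\Sigma|$ is $D$.

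\emph{Lines 14--17.} Here $C\cap H=\varnothing$, so $d\mid c$, and we may cancel factors of $v$. In line 14, $\langle n-1\rangle$ divides $sv$. In line 15, $v=|SL_n^\e(q)|/(z|SO_n(q)|)$ is even, $z$ divides $\langle1\rangle$, and $\langle j\rangle$ divides $zv$, where $j$ is the odd one of $n-1$ and $n$. In line 16, $q^2-1$ divides $v$. In line 17, if $X=P\Omega_n^\eta(q)$, $s=2$ and $n=8,10,12$, then $v$ is divisible by $q^6-1$, $(q^5-\eta)(q^3+\eta)$, $q^{10}-1$ respectively. So $c^*<2q^{n-4}$ in these three cases.

\emph{Line 18.} Here $|C-H|=c-(q^n-1)=qD$. For $n=6,8$ we also cancel $\langle3\rangle$, which divides both $D$ and $v$.

If $G$ induces a triality, then $X_x$ has type $O_4^+\wr S_2$ or $O_2^\eta\wr S_4$ by \cite{K}. The above counts do not use the maximality of $H$, so they apply to $G\cap P\Gamma O_8^+(q)$, which has index $3$ in $G$. Hence $d\mid3D$.

Comparing the last two columns of Table \ref{T3}, with these cancellations, we see that \eqref{star} holds only for $\Omega_7(3)$ in line 9, for $PSL_3(3)$ and $PSL_3(5)$ in line 14, for $PSL_6(2)$ in line 18, and for $\Omega_8^+(2)$ in line 8 when $\eta=-$ and $G$ induces a triality.
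\end{proof}

\begin{table}[ht]\footnotesize
\caption{The remaining infinite families. Here $Y=q^8+q^4+1$.}\label{T4}
\begin{tabular}{cllll}\hline
&$X$&type of $X_x$&$v$&$D$\\\hline
1&$Sp_4$&${}^2B_2$&$q^2(q+1)(q^2-1)$&$f(q^2+1)$\\
2&$P\Omega_8^+$&$G_2$&$q^6(q^4-1)^2/z$&$f(q^4+q^2+1)$\\
3&$P\Omega_8^+$&$GL_1^\e\times GL_3^\e$&$q^9(q+\e)^2(q^2+1)^2(q^3+\e)/2$&$3f(q-\e)^3(q^3-\e)$\\
4&$G_2$&${}^2G_2$&$q^3(q+1)(q^3-1)$&$f(q^2-q+1)$\\
5&${}^3D_4$&$G_2$; $A_1(q^3)A_1(q)$&$q^6Y$; $q^8Y$&$3f(q^2-1)^2$\\
6&$F_4$&${}^2F_4$&$q^{12}(q+1)(q^3-1)(q^4+1)(q^6-1)$&$f(q^2+1)(q^6+1)$\\
7&$E_6^\e$&$C_4$&$q^{20}(q^5-\e)(q^9-\e)Y/z$&$f(q^2-1)^2(q^4-1)(q^8-1)$\\
8&${}^2G_2$&$A_1$&$q^2(q^2-q+1)$&$2f(q-1)$\\
9&$G_2$&$A_1A_1$&$q^4(q^4+q^2+1)$&$2f$\\
10&$F_4$&$B_4$, $C_4$&$q^8Y$&$2f(q^4+1)$\\
11&$F_4$&$D_4$, $q>2$&$q^{12}(q^4+1)Y/6$&$6f(q^4-1)^2$\\
12&$F_4$&${}^3D_4$, $q>2$&$q^{12}(q^4-1)(q^8-1)/3$&$3fY$\\
13&$E_6^\e$&$F_4$&$q^{12}(q^5-\e)(q^9-\e)/z$&$f(q^4-\e)Y/(q^2+\e q+1)$\\
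14&$E_6^\e$&$(q-\e)D_5^\e$&$q^{16}(q^9-\e)Y/(q-\e)$&$2f(q-\e)(q^3+\e)(q^8-1)$\\
15&$E_7$&$(q-\e)E_6^\e$&$>q^{54}/4$&$2f(q-\e)(q^9-\e)Y$\\\hline
\end{tabular}
\end{table}

\begin{lemma}\label{class}
If $X$ is classical, then $(X,v)$ is in Table \ref{T5}.
\end{lemma}

\begin{proof}
We may assume that Lemmas \ref{sub} and \ref{geo} do not apply. If $H\in\mathcal C_4\cup\mathcal C_7$, or if $H\in\mathcal C_6$ and $n\geq13$, the orders in \cite[Chapter 4]{KL} give $v>c^2$. Let $H\in\mathcal S$ and $n\geq13$. By \cite[Theorems 4.1, 4.2]{L}, either $H$ has socle $A_{n+1}$ or $A_{n+2}$, or $|H|<q^{3n}$. The latter bound becomes $q^{2n+4}$ if $n=13$, and $q$ is to be replaced by $q^2$ if $X$ is unitary. Again $v>c^2$, contrary to \eqref{crude}.

So $n\leq12$ and $H$ appears in \cite[Chapter 8]{BHR}. In the families where $|H|$ is bounded independently of $q$, the inequality $v<|H|^2$ bounds $q$, and the cases satisfying \eqref{crude} are recorded in Table \ref{T5}. In the other families $v\geq\min(c,|H|_{p'})^2$, unless $X_x$ is as in lines 1--3 of Table \ref{T4}, or $X_x=G_2(q)$ and $X=Sp_6(q)$ or $\Omega_7(q)$.

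In lines 1--3, $|H|^*$ divides the number $D$ shown. Then \eqref{star} holds only in line 3 with $(q,\e)=(2,-)$, where $v=44800$.

Let $X_x=G_2(q)$, so that $zv=q^3(q^4-1)$. Then $|C-H|$ is $q^6-1$ in $Sp_6(q)$ and $q^2(q^6-1)$ in $\Omega_7(q)$, and hence $d\mid q^6-1$. Modulo $q^6-1$ we have $z(v-1)\equiv-(q^3-q+z)$. So $d\leq q^3$ and $d^2<v$.
\end{proof}

\begin{lemma}\label{exc}
If $X$ is exceptional, then $(X,v)$ is in Table \ref{T5}.
\end{lemma}

\begin{proof}
For ${}^2B_2(q)$, ${}^2G_2(q)$, $G_2(q)$ and ${}^3D_4(q)$ all the maximal subgroups are listed in \cite[Chapter 8]{BHR}. For the other socles, the large maximal subgroups of $G$ are listed in \cite[Theorem 1.2]{ABD}; we allow both signs in the type $(q-\e)D_5^\e$. Discard the subgroups treated in Lemmas \ref{forms} and \ref{sub}.

Inequality \eqref{crude} fails for ${}^2F_4(q)$, for the subfield subgroups of the Suzuki and Ree groups, and for the normalizers of maximal tori other than $13{:}4<{}^2B_2(8)$. It also fails for the following types:
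\begin{itemize}
\item $(q^2+\e q+1)A_2^\e$ in ${}^3D_4(q)$;
\item $C_2C_2$, $C_2(q^2)$ and $A_1G_2$ in $F_4(q)$;
\item $(q-\e)^2D_4$ and $(q^2+\e q+1)\,{}^3D_4$ in $E_6^\e(q)$;
\item $A_7^\e$ and $A_1F_4$ in $E_7(q)$, and $D_8$ and $A_2^\e E_6^\e$ in $E_8(q)$.
\end{itemize}
Among the subgroups of bounded order, and those of types $D_4$ and ${}^3D_4$ in $F_4(2)$, the ones satisfying \eqref{crude} are in Table \ref{T5}. There remain lines 4--15 of Table \ref{T4}, and the types $A_1L$ with $L=C_3$, $A_5^\e$, $D_6$, $E_7$ in $F_4$, $E_6^\e$, $E_7$, $E_8$ respectively.

For the types $A_1L$, apply Lemma \ref{tool}(2) to $\Delta=C$ and to the long root elements of the two factors. This gives $d<2q^8$, $2q^{12}$, $2q^{20}$, $2q^{36}$, whereas $v>q^{28}$, $q^{40}$, $q^{64}$, $q^{112}$ respectively.

In lines 4--15 we have $v\geq(D^*)^2$, so it suffices to show that $d\mid D$. In lines 4--7, $|H|^*$ divides $D$. In lines 8, 9 and 10 we have $v\equiv3$ modulo $q+1$, $q^2-1$ and $q^4-1$ respectively. So the primes dividing this modulus contribute at most a factor $2$ to $d$, and $\gcd(v-1,|H|)$ divides $D$ (compare \cite{ChG}).

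In lines 11--15 we find $K\leq H$ such that $d\mid[H:K]$, and $D$ is obtained from $[H:K]$ by cancelling factors of $v$. In lines 11 and 12, some nontrivial subdegree divides $[H:G_2(q)]$ by \cite[Theorem 4.1]{ABD}. In lines 14 and 15, as in \cite{ABD}, take a subsystem subgroup $K$ of type $A_4^\e$ or $D_5^\e$ respectively. It is centralized by a subgroup $SL_2(q)$ of $X$, while its centralizer in $X_x$ lies in a torus. So Lemma \ref{tool}(1) applies. In line 13, a subgroup $\mathrm{Spin}_{10}^\e(q)$ of $X$ meets $X_x$ in $\mathrm{Spin}_9(q)$, the stabilizer of a nonsingular vector $w$. Choose an anisotropic $2$-space containing $w$, and let $K=\mathrm{Spin}_8^{-\e}(q)$ be its pointwise stabilizer. The normalizer of $K$ in $\mathrm{Spin}_{10}^\e(q)$ moves $w$, so Lemma \ref{tool}(1) applies again.
\end{proof}

\begin{table}[ht]\footnotesize
\caption{The remaining actions. Here $D=\gcd(v-1,|X_x||\mathrm{Out}(X)|)$.}\label{T5}
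\begin{tabular}{llll|llll}\hline
$X$&type of $X_x$&$v$&$D$&$X$&type of $X_x$&$v$&$D$\\\hline
$PSL_3(3)$&$13{:}3$&$144$&$13$&$\Omega_7(3)$&$2^6{:}A_7$&$28431$&$10$\\
$PSL_3(4)$&$A_6$&$56$&$5$&$\Omega_7(5)$&$Sp_6(2)$&$157421875$&$6$\\
$PSL_3(5)$&$31{:}3$&$4000$&$93$&$\Omega_8^+(2)$&$O_2^-\wr S_4$&$11200$&$3$\\
$PSL_4(5)$&$2^4.A_6$&$1259375$&$2$&$\Omega_8^+(2)$&$GU_1\times GU_3$&$44800$&$3$\\
$PSL_6(2)$&$Sp_6(2)$&$13888$&$9$&$P\Omega_8^+(3)$&$\Omega_8^+(2)$&$28431$&$10$\\
$PSU_3(3)$&$PSL_2(7)$&$36$&$7$&$P\Omega_8^+(3)$&$2^{3+6}{:}PSL_3(2)$&$57572775$&$14$\\
$PSU_3(5)$&$A_7$&$50$&$7$&$P\Omega_8^+(5)$&$\Omega_8^+(2)$&$51162109375$&$6$\\
$PSU_3(5)$&$M_{10}$&$175$&$6$&$\Omega_{10}^-(2)$&$A_{12}$&$104448$&$7$\\
$PSU_4(3)$&$PSL_3(4)$&$162$&$7$&${}^2B_2(8)$&$13{:}4$&$560$&$13$\\
$PSU_4(3)$&$2^4{:}A_6$&$567$&$2$&$G_2(3)$&$2^3.PSL_3(2)$&$3159$&$2$\\
$PSU_6(2)$&$PSU_4(3).2$&$1408$&$21$&$G_2(3)$&$PSL_2(13)$&$3888$&$13$\\
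$PSU_6(2)$&$M_{22}$&$20736$&$55$&$G_2(4)$&$J_2$&$416$&$5$\\
$PSp_4(5)$&$2^4{:}A_5$&$4875$&$2$&$G_2(5)$&$G_2(2)$&$484375$&$6$\\
$Sp_8(2)$&$S_{10}$&$13056$&$35$&$F_4(2)$&$\Omega_8^+(2){:}S_3$&$3168256$&$15$\\
$\Omega_7(3)$&$Sp_6(2)$&$3159$&$2$&${}^2E_6(2)$&$Fi_{22}$&$1185415168$&$3$\\\hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem \ref{gcd}]
By Theorem \ref{ONS} and Lemmas \ref{spor}--\ref{exc}, only the actions in Table \ref{T5} remain. There $D^2>v$ only for $PSL_3(3)$, $PSU_3(3)$ and $PSL_3(5)$. In $PSL_3(5)$ an element of order $3$ has a centralizer of order $24$, so $d\mid31$ by Lemma \ref{tool}(1), and $d^2<v$. In the other two cases a Sylow $D$-subgroup of $X_x$ has its normalizer in $X$ inside $X_x$, so it fixes no point other than $x$. Hence $d=D$, and line 7 of Table \ref{T2} holds. The values of $d$ found along the way prove the converse.
\end{proof}

\begin{proof}[Proof of Corollary \ref{flag}]
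By Lemma \ref{des}(3), $m^2\leq\gcd(v-1,k-1)^2<md$, so Theorem \ref{gcd} applies. The hypothesis is clear if $k^2\leq v$. If $\lambda\geq\gcd(r,\lambda)^2$, it follows from $r^2>\lambda v$ and $r/\gcd(r,\lambda)=(v-1)/\gcd(v-1,k-1)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first solve \eqref{ab} for the groups in Theorem \ref{gcd}(3) and (4), and then construct the designs. In the next two lemmas $G$ is block-transitive on a $2$-design with $k\mid v$.

\begin{lemma}\label{fam}
If $G$ is as in line 6 of Table \ref{T2}, then one of lines 1--3 of Table \ref{T1} holds.
\end{lemma}

\begin{proof}
Let $g$ be as in Lemma \ref{forms}(2). Then $gm=Q/2+\e$ and $d=2g^2m-3\e g$, so \eqref{ab} becomes
\[
(2g^2-\alpha\beta)m=\alpha+\beta+3\e g.
\]
If $\alpha\beta=2g^2$, then $\e=-$ and $\{\alpha,\beta\}=\{g,2g\}$. So $k=Q/2$ or $Q-1$, and line 1 holds.

If $\alpha\beta>2g^2$, then $m<3g$. If $\alpha\beta<2g^2$, then $m\leq\alpha+\beta+3g\leq2g^2+3g$. In both cases $Q\leq4g^3+6g^2+2$. By the restrictions on $g$, and since $G$ is not $2$-transitive, one of the following occurs:
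\[
g=1,\ Q=8;\qquad g=3,\ Q=64,\ \e=+;\qquad g\in\{5,7,11,13\},\ Q=2^g,\ \e=-.
\]
The corresponding pairs $(v,m)$ are $(28,3)$, $(36,5)$, $(2080,11)$, $(496,3)$, $(2^6\cdot127,9)$, $(2^{10}\cdot23\cdot89,93)$ and $(2^{12}\cdot8191,315)$. Apart from those in line 1, the only divisors $k$ of $v$ with $1<k<v$ and $k\equiv1\pmod m$ are $k=6$ for $v=36$, and $k=4,124$ for $v=496$. In the first case $X=PSL_2(8)$, and in the second $G=P\Gamma L_2(32)$.
\end{proof}

\begin{lemma}\label{rest}
If $G$ is any other group in Theorem \ref{gcd}(3) or (4), then one of lines 3--10 of Table \ref{T1} holds.
\end{lemma}

\begin{proof}
If $G$ has a self-paired orbital of valency $d$, then $k\alpha$ is even by Lemma \ref{des}.

In case (3) of Theorem \ref{gcd} we have $m=(n+1)/2\geq3$ and $d=4m-4$. So $(4-\alpha\beta)m=\alpha+\beta+4$, which gives $\{\alpha,\beta\}=\{1,3\}$ and $v=225$. Then $k\alpha$ is odd, a contradiction. We now go through Table \ref{T2}.

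In line 1 with $n\equiv1\pmod4$ we have $m=(n+1)/2$ and $d=2m-3$. So $\alpha=\beta=1$, $n=9$ and $k=6$. If $n\equiv3\pmod4$, then $v$ is odd, $m=(n+1)/4$, and $d=8m-6$ is the valency of a self-paired orbital. The equation $(8-\alpha\beta)m=\alpha+\beta+6$ forces $\{\alpha,\beta\}=\{1,3\}$, $\{1,5\}$ or $\{1,7\}$. Again $k\alpha$ is odd.

In line 4, \eqref{ab} and \eqref{lines} give
\[
\bigl(g^2(q+1)-\alpha\beta q\bigr)d_0=\alpha\beta(2q+1)+g(q+1)(\alpha+\beta).
\]
The left side is therefore a positive multiple of $d_0$, so $\alpha\beta<3g^2/2$. As $n-2\geq2g+1$ and $\alpha+\beta\leq\alpha\beta+1$, we get
\[
q[2g+1]\leq d_0<(q+1)\bigl((g+2)\alpha\beta+g\bigr).
\]
For $g=1,2,3$ the last factor is at most $4,22,68$, and for $g\geq4$ it is less than $3g^3$. Since $g\mid q+1$, the inequality fails in every case.

In line 5 we have $m+2<d<2m+3$, which is incompatible with \eqref{ab}.

The other lines contain finitely many actions. The pairs $(v,m)$ equal to $(364,11)$, $(4960,57)$, $(9880,89)$, $(1716,35)$, $(55,3)$, $(253,6)$ and $(253,9)$ admit no value of $k$. The remaining pairs are $(36,5)$, $(144,11)$, $(126,5)$, $(1540,27)$, $(19600,139)$, $(100,9)$, $(176,5)$ and $(1288,13)$. They give the values of $k$ in lines 3--10 of Table \ref{T1}.
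\end{proof}

\begin{example}\label{Ex}
For each group $G$ in Table \ref{T1}, and for the first value of $k$ in its line, the $k$-set $B$ described below is such that $(\PP,B^G)$ is a $2$-design.
\end{example}

\begin{proof}
By Lemma \ref{des}(1) it suffices to consider $G=X$, except in line 2.

\emph{Lines 1 and 2.} Let $B$ be a line of the Witt--Bose--Shrikhande space, a $2$-$(Q(Q-1)/2,Q/2,1)$ design on which $Sp_2(Q)$ is flag-transitive with point stabilizer $O_2^-(Q)$ (see \cite{BDD}). Composing forms with the trace from $\mathbb F_Q$ to $\mathbb F_q$ embeds this permutation group in $Sp_{2a}(q)$. By the proof of Lemma \ref{forms}(2), $G_2(q)$ and $Sp_6(q)$ have the same orbitals when $\e=-$. So $B$ serves for all the groups in line 1. For line 2, take a line of the flag-transitive $2$-$(496,4,1)$ design in \cite{LGL}.

\emph{Lines 3 and 4.} For $PSL_2(8)$ and its overgroup $A_9$, take a block of the $2$-$(36,6,2)$ design of \cite{MF}. For $PSL_3(3)$, take a block of the $2$-$(144,12,3)$ design of \cite{Mo2}. The group $PSU_3(3)$ has two paired orbitals of valency $7$ and one orbital of valency $21$. The first two form a graph in which the neighbours of a vertex induce a $4$-regular bipartite graph on $7+7$ vertices (see \cite{BvM}). We need six vertices spanning six edges. Take $x$, a neighbour $y$ of $x$, and four vertices from the half of the neighbourhood of $x$ not containing $y$, exactly one of which is adjacent to $y$.

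\emph{Line 5.} Represent a partition of $\{0,\dots,9\}$ by the four letters lying with $0$. The orbital of valency $25$ consists of the pairs of $4$-sets meeting in $0$ or $3$ letters, and we need three unordered pairs of this kind. Take $B=\{1234,1235,1267,1268,1479,1489\}$.

\emph{Lines 6 and 7.} Let $u_i$ be the number of ordered pairs of triples in $B$ which meet in exactly $i$ letters. We need $(u_2,u_1)=(28,252)$ in line 6 and $(u_2,u_1)=(140,3220)$ in line 7. If a letter $w$ lies in $\rho_w$ triples of $B$, then $u_1+2u_2=\sum_w\rho_w(\rho_w-1)$.

In line 6 use $21$ letters $a_i,b_i,c_i$ with $i\in\mathbb Z_7$, and let $B$ consist of the translates of
\[
\{a_0,a_1,a_3\},\quad\{a_0,a_1,b_0\},\quad\{b_0,b_1,c_0\},\quad\{a_0,b_1,c_1\}.
\]
The $14$ pairs $\{a_i,a_{i+1}\}$ and $\{b_i,c_i\}$ are covered twice and all other pairs at most once. So $u_2=28$. Moreover $u_1+2u_2=7(30+12+2)=308$, as required.

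In line 7 use letters $a_h$ with $h\in\mathbb Z_{10}$, and $b_i,c_i$ with $i\in\mathbb Z_{20}$. Let $B$ consist of the triples $\{a_h,b_{i+2h},c_{j+2h}\}$, where $(i,j)$ is one of
\begin{gather*}
(0,0),\ (0,1),\ (0,2),\ (0,3),\ (2,6),\ (2,7),\ (4,10),\\
(11,11),\ (13,14),\ (15,17),\ (1,4),\ (5,9),\ (3,8),\ (7,13).
\end{gather*}
Each difference $j-i=0,\dots,6$ occurs once with $i$ even and once with $i$ odd. So no pair $\{b_i,c_j\}$ is covered twice, and each $b_i$ and each $c_j$ lies in seven triples. The second coordinates in the list are distinct, and exactly seven pairs of entries share their first coordinate. Hence $u_2=140$, and $u_1+2u_2=10\cdot14\cdot13+40\cdot7\cdot6=3500$, as required.

\emph{Line 8.} We need ten vertices of the Higman--Sims graph spanning ten edges. Its vertices are a symbol $\infty$ and the points and blocks of $S(3,6,22)$. Take $\infty$, a block, two points in that block and six points outside it.

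\emph{Line 9.} The points are the octads of the binary Golay code which contain a letter $\infty_1$ and avoid a letter $\infty_2$ (see \cite{CS}). Delete $\infty_1$ from each. Two of the resulting $7$-sets meet in $1$ or $3$ letters, with valencies $70$ and $105$. In the above notation we need $(u_1,u_3)=(44,66)$. An element of order $11$ of $M_{22}$ has two cycles $O_1,O_2$ of length $11$. It fixes one of the $2576$ dodecads and its complement, so we may assume that $O_1\cup\{\infty_1\}$ is a dodecad. Then each $7$-set meets $O_1$ in $1$, $3$ or $5$ letters. The average is $7/2$, so some $7$-set meets $O_1$ in five letters. Let $B$ be its orbit under the element. Then $u_1+u_3=110$ and $u_1+3u_3=11(5\cdot4+2\cdot1)=242$, as required.

\emph{Line 10.} The points are the dodecads, taken up to complementation. Two of them are in the orbital of valency $495$ when their sum has weight $8$ or $16$, and we need $35$ unordered pairs of this kind. Identify the complement of an octad with $\mathbb F_2^4$. The codewords vanishing on the octad are the affine functions, and the restrictions of arbitrary codewords are the polynomials of degree at most $2$ (see \cite{CS}). A codeword whose restriction has degree $2$ and weight $8$ is a dodecad. Choose codewords $w_1,w_2,w_3$ restricting to
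\[
x_1x_2+x_4,\qquad x_1x_3+x_2,\qquad x_1x_2+x_1x_3+x_3,
\]
and let $B$ be the union of the cosets $w_1+\mathrm{span}(1,x_1,x_2)$, $w_2+\mathrm{span}(1,x_1)$ and $w_3+\mathrm{span}(1)$. Each of these $14$ words, and each sum of two words from different cosets, restricts to a polynomial of degree $2$ and weight $8$, and so is a dodecad. The sum of two distinct words from one coset has weight $8$ or $16$. The number of such pairs is $\binom82+\binom42+\binom22=35$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Block's Lemma $G$ is point-transitive, and $d^2>v$ by Lemma \ref{des}(2). So Theorem \ref{gcd} applies, and $G$ is point-primitive. If $G$ is neither affine nor $2$-transitive, then (3) holds by Lemmas \ref{fam} and \ref{rest}. The converse is Example \ref{Ex}.
\end{proof}

\end{document}
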